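# Mixture induced topology changes in quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Miller showed that a superposition of LLM geometries with trivial topology can be a geometry with another topology, so that no operator measures topology exactly. This leaves room for a measurement that is right with high probability. We settle that question in the same free chiral boson model. For any $q$ topologies we construct one density matrix that is a statistical mixture of geometries of each of them. In the worst case, no measurement on one copy of the state then beats a guess. When deformations are cut off at mode $K$, we find the optimal error for detecting a non-trivial topology. It falls from $1/2$ along a Fermi function as $K$ drops below the longest hook of the Young diagram. With two copies, a single linear operator returns the topology with an error exponentially small in the width of the strips, and this scaling is optimal. Finally, the $L\times M$ one strip geometry is a limit of superpositions of $\binom{L+M}{M}$ coherent states, and of no fewer.

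## 1 Introduction

In the AdS/CFT correspondence, spacetimes of different topology can be states of one boundary theory. One can therefore ask whether an observer who is handed a state can find out which topology it has. The half BPS geometries of Lin, Lunin and Maldacena (LLM) [1] are a good place to ask, because they have no horizons and their quantum states are known.

Berenstein and Miller [2,3] studied a limit in which these states form the Hilbert space of a chiral boson. The coherent states have the topology of the vacuum and they span the Hilbert space. An operator with all of them as eigenvectors of one eigenvalue is thus a constant. To recover the topology they used non-linear order parameters, the uncertainty and the entanglement entropy of the modes. They later extended this to finite $N$ [4]. Lin and Zeng [5] made the superposition explicit and refined the estimates of overlaps with individual coherent states.

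The argument of [2,3] excludes only measurements that never fail. The coherent states of an oscillator that are centered at $x<-10$ also span its Hilbert space, yet it is easy to tell them from those centered at $x>10$. Topology could be like this. Almheiri, Dong and Swingle [6] found that holographic entropy acts as a linear operator unless exponentially many geometries are superposed. On the other hand, for the two sided black hole, averaging over exponentially long times also excludes operators with exponentially small corrections [7,8].

In this paper we find out what happens in the LLM model. Our main result is that a topology change does not require superposition: a classical mixture is enough. The mixture has an energy comparable to that of the geometry, and it rules out approximate measurements of every kind. We then find the exact cutoff at which this obstruction appears, show that a second copy of the state removes it, and count the states in the superposition of [3].

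Several tools come from elsewhere. The mixing uses the fact that Gaussian noise turns a Husimi function into a positive Glauber–Sudarshan function [9,10]. The optimal test comes from Hunt–Stein averaging, which was applied to bosonic systems in [11]. Two copy tests for coherence appear in [12]. Two copy measurements of the orientation of an LLM droplet appear in [13]. The number of coherent or Gaussian states needed to build Fock states and tensor powers was studied in [14,15,16], and we use the rank method of [15,16]. To our knowledge, the four results below are new.

The paper is organized as follows. Section two reviews the model. Section three constructs the mixture, and section four introduces the cutoff. Section five treats two copies. Section six counts coherent states. Two appendices contain the estimates.

## 2 Strip geometries and topology measurements

### 2.1 Review of the model

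We use the $N\to\infty$ model of [3]. Its Hilbert space $\mathcal H$ is the Fock space of
$$[a_k,a_l^\dagger]=k\,\delta_{kl},\qquad H=\sum_{k\ge1}a_k^\dagger a_k,\qquad \hat N=\sum_{k\ge1}a_k^\dagger a_k/k .$$
For a Young diagram $\lambda$, the state $|\lambda\rangle$ is obtained by substituting $a_k^\dagger$ for the power sums in the Schur function $s_\lambda$. These states are an orthonormal basis, with energies $|\lambda|$.

Equivalently, $\mathcal H$ describes fermions with one particle wave functions $e^{in\theta}$, $n\in\mathbb Z$. In $|\lambda\rangle$ the occupied levels are $\lambda_i-i$, and $a_k=\sum_n\psi^\dagger_{n-k}\psi_n$ lowers one fermion by $k$ levels.

The dual geometry is a black and white coloring of a cylinder with coordinates $(\theta,y)$. The occupied levels of $|\lambda\rangle$ give horizontal black strips. We need three numbers:

- $r$ is the number of black strips above the Fermi sea. It labels the topology.
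- $w$ is the smallest width of a black or white strip.
- $h$ is the distance from the lowest hole to the highest fermion, which is the longest hook of $\lambda$. We set $h=0$ for the vacuum.

The rectangle $\square_{LM}$, with $M$ rows of length $L$, has $r=1$, $w=\min(L,M)$ and $h=L+M-1$. Since $a_k|\lambda\rangle=0$ for $k>h$, only the first $h$ oscillators are excited in $|\lambda\rangle$.

For a smooth real function $f=\sum f_ke^{ik\theta}$, the smeared field is $\phi(f)=\sum_{k>0}(f_ka_k^\dagger+f_{-k}a_k)$. The displacement
$$D(\alpha)=\exp\sum_k\frac{\alpha_ka_k^\dagger-\bar\alpha_ka_k}{\sqrt k}=e^{i\phi(f)},\qquad \alpha_k=i\sqrt k\,f_k,$$
multiplies every fermion wave function by $e^{if}$. We write $|\alpha\rangle=D(\alpha)|0\rangle$ and $|\lambda,\alpha\rangle=D(\alpha)|\lambda\rangle$.

On the cylinder, $D(\alpha)$ is the shear $y\to y+f'(\theta)$, which preserves the topology of a coloring. It also leaves the uncertainty and the entanglement entropy of each mode exactly unchanged. So $|\lambda,\alpha\rangle$ has the topology of $|\lambda\rangle$ by each of the criteria of [3]. For the empty diagram this is the premise of [2,3] that coherent states have trivial topology.

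### 2.2 Questions

By a measurement we mean any collection of positive operators $E_i$ with $\sum E_i=1$. This includes procedures that use ancillas or several adaptive steps. We ask the following.

1. Can a measurement on one copy beat a guess on all the states $|\lambda,\alpha\rangle$?
2. If not, which shears are responsible?
3. How many copies are needed?
4. How many coherent states does a topology change take?

## 3 Topology change from mixing

We start with two topologies. For $K\ge h$, we will show that
$$\int_{\mathbb C^K}\frac{d^{2K}\alpha}{\pi^K}\,e^{-|\alpha|^2}\,|\lambda,\alpha\rangle\langle\lambda,\alpha|=\int_{\mathbb C^K}\frac{d^{2K}\alpha}{\pi^K}\,|\langle\alpha|\lambda\rangle|^2\,|\alpha\rangle\langle\alpha| .\tag{3.1}$$
Both weights are probability densities. Every state on the left has $r$ strips, and every state on the right has none. The general statement is as follows.

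**Result 1.** *Let $\lambda^1,\dots,\lambda^q$ be any diagrams and let $K\ge\max_ih(\lambda^i)$. There are probability densities $\nu_i$ on $\mathbb C^K$ such that*
$$\rho=\int d^{2K}\alpha\;\nu_i(\alpha)\,|\lambda^i,\alpha\rangle\langle\lambda^i,\alpha|\tag{3.2}$$
*does not depend on $i$. Its mean energy is $\sum_i|\lambda^i|+(q-1)K(K+1)/2$. Every measurement $E_1,\dots,E_q$ satisfies*
$$\inf_{i,\alpha}\;\langle\lambda^i,\alpha|E_i|\lambda^i,\alpha\rangle\le 1/q .\tag{3.3}$$

All of these states live on the first $K$ oscillators. A density matrix there is determined by its characteristic function $\mathrm{Tr}\,\rho D(\beta)$. Define
$$\chi_i(\beta)=\langle\lambda^i|D(\beta)|\lambda^i\rangle,\qquad Q_i(\alpha)=\pi^{-K}|\langle\alpha|\lambda^i\rangle|^2 .$$
Each $Q_i$ is a probability density, by completeness of coherent states. Putting $D(\beta)$ in anti-normal order and inserting the completeness relation gives
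$$\int d^{2K}\alpha\;Q_j(\alpha)\,e^{\beta\cdot\bar\alpha-\bar\beta\cdot\alpha}=e^{-|\beta|^2/2}\chi_j(\beta).\tag{3.4}$$
We also have $D(\alpha)^\dagger D(\beta)D(\alpha)=e^{\beta\cdot\bar\alpha-\bar\beta\cdot\alpha}D(\beta)$. A random shear drawn from $Q_j$ therefore multiplies any characteristic function by (3.4).

Take $\nu_i$ to be the convolution of all the $Q_j$ with $j\ne i$. The characteristic function of (3.2) is then
$$e^{-(q-1)|\beta|^2/2}\prod_{j=1}^q\chi_j(\beta),$$
which does not depend on $i$. Equation (3.1) is the case $q=2$ with one diagram empty.

Under $Q_j$ the mean of $\alpha$ vanishes and the mean of $\sum_kk|\alpha_k|^2$ is $|\lambda^j|+K(K+1)/2$. This gives the energy. Finally, $\sum_i\mathrm{Tr}\,\rho E_i=1$, so $\mathrm{Tr}\,\rho E_i\le1/q$ for some $i$. Using (3.2) for that $i$ gives (3.3).

A random guess attains $1/q$, so (3.3) cannot be strengthened. For the square $\square_{MM}$ and $K=h$, the mixture (3.1) has mean energy $3M^2-M$, less than three times that of the square.

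## 4 Topology measurements with a cutoff

The mixture uses modes up to $h$. Now let us allow shears $\alpha\in\mathbb C^K$ for a general $K$, with no bound on their amplitude. We want to tell the states $|\alpha\rangle$ from the states $|\lambda,\alpha\rangle$. If $E$ is the operator for the answer "trivial", the best worst case error is
$$\epsilon_K=\inf_{0\le E\le1}\ \sup_{\alpha\in\mathbb C^K}\max\big\{1-\langle\alpha|E|\alpha\rangle,\ \langle\lambda,\alpha|E|\lambda,\alpha\rangle\big\}.$$
Let $\Pi_K$ project on the states with no quanta above mode $K$, and let $p_K=\langle\lambda|\Pi_K|\lambda\rangle$.

**Result 2.** *For every non-empty diagram,*
$$\epsilon_K=\frac{p_K}{1+p_K}.\tag{4.1}$$
*This equals $1/2$ if and only if $K\ge h$. For any sequence of diagrams and integers $1\le d\le w$ with $h\to\infty$ and $d/\sqrt h\to\xi<\infty$,*
$$\epsilon_{h-d}\to\frac1{1+e^{\xi^2/2}} .\tag{4.2}$$
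*There is also an absolute constant $c_0>0$ such that*
$$\epsilon_K\le e^{-d^2/4h}\qquad\text{whenever}\quad K\le h-d,\quad 1\le d\le\min(w,c_0h).\tag{4.3}$$

The transition thus has width $\sqrt h$, and its shape does not depend on the topology. If $w$ is a fixed fraction of $h$, lowering the cutoff by any fixed fraction makes the error exponentially small in $h$.

### 4.1 The best measurement

The operator $E=\Pi_K/(1+p_K)$ commutes with the allowed shears. Both of its errors equal $p_K/(1+p_K)$.

Conversely, suppose that $E$ has worst case error $\epsilon$. So does $D(\alpha)^\dagger ED(\alpha)$. Let $E_n$ be the average of these operators over a Gaussian density $\gamma_n(\alpha)$ of variance $n$. Its error is at most $\epsilon$, and
$$\|D(\beta)^\dagger E_nD(\beta)-E_n\|\le\|\gamma_n(\cdot-\beta)-\gamma_n\|_{L^1}\to0 .$$
A weak limit point of the $E_n$ has error at most $\epsilon$ and commutes with every $D(\beta)$. The displacements act irreducibly on the first $K$ oscillators. The limit is therefore $1\otimes E'$, where $E'$ acts on the modes above $K$, and $\langle0|E'|0\rangle\ge1-\epsilon$.

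Let $\rho'$ be the reduced state of $|\lambda\rangle$ on these modes. It commutes with their energy, because $|\lambda\rangle$ is an energy eigenstate. Their vacuum is the only state of zero energy, so $\rho'\ge p_K|0\rangle\langle0|$. Hence
$$\epsilon\ge\mathrm{Tr}\,\rho'E'\ge p_K(1-\epsilon),$$
which proves (4.1). Since $a_h|\lambda\rangle\neq0$, we have $p_K=1$ exactly when $K\ge h$.

### 4.2 Zooming onto the threshold

Take $K=h-d$ with $d\le w$. Let $g_0,\dots,g_{d-1}$ be independent complex Gaussians with $\mathbb E|g_i|^2=1$, and set
$$A=\sum_{i<d}\frac{g_i\,a_{h-i}}{\sqrt{h-i}} .$$
The vacuum projector of mode $k$ is $:\!e^{-a_k^\dagger a_k/k}\!:$. Wick's theorem for the $g_i$ then gives
$$p_K=\sum_{n\ge0}(-1)^n\,\mathbb E\,\big\|A^n|\lambda\rangle/n!\big\|^2 .$$

A jump of more than $K$ levels must start $a$ levels below the highest fermion of $\lambda$ and end $b$ levels above its lowest hole, with $a+b<d$. This remains true after any number of such jumps. Because $d\le w$, the $d$ starting levels are all filled in $|\lambda\rangle$ and the $d$ final levels are all empty. So $A$ moves fermions from the first set to the second with the $d\times d$ matrix
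$$B_{ab}=\frac{g_{a+b}}{\sqrt{h-a-b}}\quad(a+b<d),\qquad B_{ab}=0\quad(a+b\ge d).$$
The amplitudes of $A^n|\lambda\rangle/n!$ are the $n\times n$ minors of $B$, up to sign. By the Cauchy–Binet formula,
$$p_{h-d}=\mathbb E\,\det(1-BB^\dagger).\tag{4.4}$$
For example, $\square_{22}$ with $d=2$ gives $1-\frac43+\frac12=\frac16$. This agrees with the direct value $p_1=(\dim\lambda)^2/4!$.

Appendix A shows that (4.4) tends to $e^{-\xi^2/2}$ in the limit (4.2), and that it is at most $e^{-d^2/4h}$ for $d\le c_0h$. Since $p_K$ increases with $K$, Result 2 follows.

## 5 Topology from two copies

The order parameters of [3] are built from expectation values, which in general take repeated preparations to estimate. We now show that two preparations suffice. The idea of polling many fluctuations is the consensus measurement of [3]. We poll regions of the circle instead of modes, because Fermi statistics then controls their correlations.

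### 5.1 Geometries with independently deformed edges

A Slater determinant $\Psi\in\mathcal H$ is specified by the projector $P$ on its occupied one particle states. Let $P_0$ be the vacuum projector and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. The variance of $\phi(f)$ in $\Psi$ is $\frac12\|[P,f]\|_2^2$.

Take $2r+1$ smooth phases $u_I=e^{i\Theta_I}$ on the circle. The projector $u_IP_0\bar u_I$ fills the cylinder up to the height $y_I=\Theta_I'(\theta)$. A droplet with these edges is represented by
$$\tilde P=\sum_{I=0}^{2r}(-1)^I\,u_IP_0\bar u_I .$$
We say that a Slater determinant belongs to $\mathcal C_r(w,\delta)$ if, for some choice of the phases and all $I<J$,
$$y_J-y_I\ge w,\qquad |y_J'-y_I'|\le\delta w^2,\qquad\|P-\tilde P\|_2^2<\delta^2w .\tag{5.1}$$
Only differences of heights are restricted, so the class is invariant under shears.

It contains every $|\lambda,\alpha\rangle$ with $r$ strips and widths at least $w$, for which $P=\tilde P$. At large $w$ it contains the coherent states of edge oscillators of [3], and states whose edges are deformed independently by amounts of order $w$. These last two statements are checked in appendix B.3.

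**Result 3.** *For each $r_*\ge1$ there are $\delta,c>0$ with the following property. For every $w$ there is a self-adjoint operator $\hat T$ on $\mathcal H\otimes\mathcal H$, with spectrum in $\{0,\dots,r_*\}$, such that*
$$\Pr\nolimits_{\Psi\otimes\Psi}(\hat T\ne r)\le8e^{-cw}\qquad\text{for all } r\le r_*,\ \Psi\in\mathcal C_r(w,\delta).\tag{5.2}$$
*Conversely, for integer $w$, every measurement on $n$ copies has error at least $\frac14e^{-nw}$ on some state of $\mathcal C_0\cup\mathcal C_1$.*

By Result 1, the worst case error with one copy on the same classes is at least $r_*/(r_*+1)$. Two is therefore exactly the number of copies needed.

### 5.2 Construction of the operator

We may assume $\delta<1\le\delta w$, since (5.2) is empty for $\delta w<1$ once $c\le\delta$. Fix a non-zero smooth function $F$ with values in $[0,1]$ and support in $(0,1)$. Set
$$m=\lfloor\delta w\rfloor,\qquad f_j(\theta)=F\Big(\frac{m\theta}{2\pi}-j\Big),\qquad j=0,\dots,m-1 .$$
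The supports are disjoint, so the $\phi(f_j)$ commute. Their common vacuum variance is $\sigma^2=\sum_{k>0}k|(f_j)_k|^2$. This is a Riemann sum with a positive limit as $m\to\infty$, so it lies between two positive constants. Below, $C$ denotes constants that depend only on $F$ and $r_*$.

Measure all the $\phi(f_j)$ in $\Psi$. Add to the outcomes an independent Gaussian vector, distributed like the outcomes in the vacuum. This noise is a device for the proof, and we remove it at the end. Call the sums $X_j$ and their variances $v_j$.

Slater determinants that are finite combinations of Young diagram states are dense among all Slater determinants [17, chapter 7]. The last condition in (5.1) is open, so it suffices to prove (5.2) for these. Appendix B establishes three facts about them.

**(a)** For all but $8\sqrt\delta\,m$ values of $j$, we have $|v_j-2(r+1)\sigma^2|\le C\delta^{1/4}$.

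**(b)** The fourth central moment of $X_j$ is at most $3v_j^2+v_j$.

**(c)** If the $G_j$ are non-negative bounded continuous functions, all increasing or all decreasing, then $\mathbb E\prod_jG_j(X_j)\le\prod_j\mathbb E\,G_j(X_j)$.

Do the same on the second copy to get $X_j'$, and define
$$Y_j=X_j-X_j',\qquad Z=\frac1m\sum_j\min(Y_j^2,\tau).$$
The unknown classical profile cancels in $Y_j$. We have $\mathbb EY_j^2=2v_j$ and, by (b), $\mathbb EY_j^4\le12v_j^2+2v_j$. The truncation changes $Y_j^2$ by at most $Y_j^4/\tau$. Together with (a), this gives
$$\big|\mathbb EZ-4(r+1)\sigma^2\big|\le\frac C\tau+C\delta^{1/4}+8\sqrt\delta\,(\tau+C).$$
Choose $\tau$ large, and then $\delta$ small, so that the right side is at most $\sigma^2$. Let $\hat r$ be the element of $\{0,\dots,r_*\}$ nearest to $Z/4\sigma^2-1$. It can differ from $r$ only if $|Z-\mathbb EZ|\ge\sigma^2$.

Property (c) also holds for the $Y_j$. To see this, apply it first to $X$ at fixed $X'$. Then apply it to $X'$ with the functions $x\mapsto\mathbb E\,G_j(X_j-x)$.

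Write $Z=Z_++Z_-$, where $Z_\pm$ collects the terms with $\pm Y_j>0$. Each of $Z_\pm$ is an average of functions of the $Y_j$ that take values in $[0,\tau]$ and are monotone in the same direction. By (c), its moment generating function is at most the one for independent variables. Hoeffding's bound therefore applies to each, and
$$\Pr(\hat r\ne r)\le4\exp\big(-m\sigma^4/2\tau^2\big).\tag{5.3}$$

It remains to remove the noise. Given the values of the commuting operators
$$\phi(f_j)\otimes1-1\otimes\phi(f_j),\tag{5.4}$$
let $\hat T$ be the most probable value of $\hat r$, taking the smallest in case of a tie. This is a fixed function of the operators (5.4). Whenever $\hat T\neq r$, the conditional probability that $\hat r\ne r$ is at least $1/2$. The error of $\hat T$ is thus at most twice (5.3). Since $m\ge\delta w/2$, this proves (5.2).

### 5.3 The scaling is optimal

Consider the coherent state $|\alpha\rangle=e^{-M/2}e^{a_M^\dagger}|0\rangle$. By the Jacobi–Trudi formula [18],
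$$\langle\square_{MM}|e^{a_M^\dagger}|0\rangle=\det(\eta_{M-i+j})_{i,j=1}^M,\qquad\sum_n\eta_nz^n=e^{z^M}.$$
This matrix is the identity, so
$$|\langle\square_{MM}|\alpha\rangle|^2=e^{-M}.\tag{5.5}$$
Take $M=w$. By Helstrom's bound [19], any test between $n$ copies of these two states has average error at least $\frac12(1-\sqrt{1-e^{-nw}})\ge\frac14e^{-nw}$. This completes Result 3.

Equation (5.5) also corrects an estimate in [3]. An entropy argument there suggests that every coherent state has squared overlap much less than $4^{-M}$ with the square. The state above exceeds that value.

## 6 Counting the states in the superposition

A bound on individual overlaps does not bound the number of terms in a superposition, because the coefficients can be large and nearly cancel. The next result places no restriction on the coefficients or on the coherent states.

**Result 4.** *The least $R$ for which $|\square_{LM}\rangle$ is a limit of superpositions of $R$ coherent states is $\binom{L+M}M$. Any normalized superposition $\Phi$ of $R$ coherent states satisfies*
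$$|\langle\Phi|\square_{LM}\rangle|^2\le R\,2^{-\min(L,M)} .\tag{6.1}$$
*With the constants of Result 3, it also satisfies*
$$|\langle\Phi|\Psi\rangle|^4\le32\,R\,e^{-cw}\qquad\text{for all }1\le r\le r_*,\ \Psi\in\mathcal C_r(w,\delta).\tag{6.2}$$

### 6.1 One strip: lower bounds

Let $V:\mathcal H\to\mathcal H\otimes\mathcal H$ be the isometry that replaces $a_k^\dagger$ by $(a_k^\dagger\otimes1+1\otimes a_k^\dagger)/\sqrt2$. It sends coherent states to product states, so $V\Phi$ has Schmidt rank at most $R$.

Replace $1/\sqrt2$ by a variable $z$, and regard the image of $|\square_{LM}\rangle$ as a finite matrix $W(z)$. Then $W(z)=z^{\hat N}W(1)z^{\hat N}$.

For a rectangle, the skew Schur function $s_{\square/\mu}$ equals $s_{\mu^c}$, where $\mu^c$ is the complement of $\mu$ rotated by $180^\circ$ [18]. It follows that
$$W(1)=\sum_{\mu\subset\square_{LM}}|\mu\rangle\langle\mu^c| .$$
This matrix has operator norm one and rank $\binom{L+M}M$. The matrix $W(2^{-1/2})$ has the same rank. A limit of matrices of rank at most $R$ has rank at most $R$, so we need $R\ge\binom{L+M}M$.

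Each $a_k^\dagger$ moves one fermion, and $\min(L,M)$ fermions must leave the sea to make the rectangle. The polynomial $W(z)$ is therefore divisible by $z^{\min(L,M)}$. On the unit circle $z^{\hat N}$ is unitary, so $\|W(z)\|=1$ there. The maximum principle gives
$$\|W(z)\|\le|z|^{\min(L,M)},\qquad|z|\le1 .$$
Every squared Schmidt coefficient of $V|\square_{LM}\rangle$ is thus at most $2^{-\min(L,M)}$. Its squared overlap with a unit vector of Schmidt rank $R$ is at most the sum of the $R$ largest. This proves (6.1).

### 6.2 One strip: a superposition that attains the bound

The $M$ D-brane states of [3] are unnormalized coherent states. By the Cauchy identity they are
$$|x_1,\dots,x_M\rangle=\exp\Big(\sum_{k,i}\frac{x_i^k}ka_k^\dagger\Big)|0\rangle=\sum_\mu\frac{\Delta_\mu(x)}{\Delta_\emptyset(x)}|\mu\rangle,\qquad\Delta_\mu(x)=\det\big(x_i^{\mu_j+M-j}\big),$$
where $\mu$ has at most $M$ rows. Put $n=L+M$, and let $S$ run over the $\binom nM$ sets of $M$ distinct $n$-th roots of unity. For $0<t<1$, define
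$$\Phi_t=n^{-M}t^{-LM}\sum_S\overline{\Delta_\square(S)}\,\Delta_\emptyset(S)\,|tS\rangle .$$
Sums of this kind are familiar from the quantum cohomology of Grassmannians [20].

By Cauchy–Binet, the coefficient of $|\mu\rangle$ is $t^{|\mu|-LM}$ times a determinant. Its $(i,j)$ entry is $1$ if $\mu_j+M-j\equiv n-i \pmod n$, and $0$ otherwise.

The determinant vanishes unless the numbers $\mu_j+M-j$ reduce modulo $n$ to $L,\dots,n-1$ in some order, and in that case it is $\pm1$. Each of these numbers is at least as large as its residue. So either $\mu=\square_{LM}$, with coefficient one, or $|\mu|\ge LM+n$. The number of diagrams with at most $M$ rows grows polynomially in $|\mu|$. Hence $\Phi_t=|\square_{LM}\rangle+O(t^n)$ in norm as $t\to0$.

### 6.3 More general geometries

Let $\rho$ be the reduced state of $V\Psi$ on one factor. The sum of its $R$ largest eigenvalues is at most $(R\,\mathrm{Tr}\rho^2)^{1/2}$, so $|\langle\Phi|\Psi\rangle|^4\le R\,\mathrm{Tr}\rho^2$.

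Let $\Pi_-$ project on the vacuum of the difference modes $(a_k\otimes1-1\otimes a_k)/\sqrt2$. Suppose first that $\Psi$ involves $K$ modes and has characteristic function $\chi$. Then $\rho$ has characteristic function $\chi(\beta/\sqrt2)e^{-|\beta|^2/4}$, and the difference modes of $\Psi\otimes\Psi$ have characteristic function $|\chi(\beta/\sqrt2)|^2$. Parseval's formula gives the standard identity
$$\mathrm{Tr}\rho^2=\int\frac{d^{2K}\beta}{\pi^K}\,|\chi(\beta/\sqrt2)|^2e^{-|\beta|^2/2}=\|\Pi_-\,\Psi\otimes\Psi\|^2 .$$
The outer equality extends to every $\Psi$ by continuity.

Let $E_0$ project on $\hat T=0$, and put $\epsilon=8e^{-cw}$. The operator $E_0$ acts only on the difference modes. Applying (5.2) to the vacuum gives $\|\Pi_-(1-E_0)\|\le\sqrt\epsilon$. Applying it to $\Psi$ gives $\|E_0\,\Psi\otimes\Psi\|\le\sqrt\epsilon$. Hence $\mathrm{Tr}\rho^2\le4\epsilon$, which proves (6.2).

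## 7 Discussion

We have found that topology in this model is not a property of a density matrix, even approximately. The same density matrix can be prepared from geometries with any one of several topologies. Topology is a property of the pure states in the preparation, and two copies of such a state reveal it.

**Where the obstruction lives.** The shears in (3.1) have wavelengths down to $1/h$, so the edges are rough. They count as geometries under the premise and the order parameters of [2,3], but we do not claim that they are weakly curved. Result 2 shows that the short wavelengths are necessary. An observer who excludes them can detect a non-trivial topology with the single projector $\Pi_K$, whatever the amplitude of the shear. The approximate linearity of [6] and the failure of approximate operators in [7,8] thus both have counterparts here, on the two sides of $K=h$.

**Final remarks.** All our statements concern the $N\to\infty$ model. The constant $c$ in (5.2) is not optimized, and it depends on $r_*$. For the square, the largest squared overlap with a coherent state lies between $e^{-M}$ and $2^{-M}$, and we have not determined it. Our classes also omit geometries with folds, for which a count of edges does not fix the topology.

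## A The random determinant

We estimate (4.4) for $d\le h/2$. We have
$$\mathrm{Tr}BB^\dagger=\sum_{i<d}b_i|g_i|^2,\qquad b_i=\frac{i+1}{h-i}\le\frac{2d}h .$$
Therefore
$$\sum b_i\ge\frac{d^2}{2h},\qquad\sum b_i^2\le\frac{4d^3}{h^2},\qquad\mathbb E\,\mathrm{Tr}(BB^\dagger)^2\le\frac{8d^3}{h^2}.\tag{A.1}$$
For the last bound, each of the two Wick pairings sets two of the four indices equal, and each contraction is at most $2/h$.

Suppose that $d/\sqrt h\to\xi$. Then $\sum b_i\to\xi^2/2$. By (A.1), $\mathrm{Tr}BB^\dagger\to\xi^2/2$ and $\mathrm{Tr}(BB^\dagger)^2\to0$ in probability. So $\det(1-BB^\dagger)\to e^{-\xi^2/2}$ in probability. Its second moment is at most $\mathbb E\,e^{2\mathrm{Tr}BB^\dagger}=\prod(1-2b_i)^{-1}$, which stays bounded. The expectation therefore has the same limit.

For the upper bound we use
$$|1-s^2|\le\exp\big(-s^2+242\,(s-1)_+^2\big),\qquad s\ge0 .$$
This is clear for $s\le1$. For $1\le s\le1.1$ it follows from $0.21<e^{-1.21}$. For $s\ge1.1$ it follows from $s^2-1\le e^{s^2}$ and $s\le11(s-1)$.

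Apply it to the singular values $s_i$ of $B$, and set $U^2=\sum(s_i-1)_+^2$. The Cauchy–Schwarz inequality gives
$$p_{h-d}^2\le\mathbb E\,e^{-2\mathrm{Tr}BB^\dagger}\;\mathbb E\,e^{484U^2}.$$
The first factor is $\prod(1+2b_i)^{-1}\le\exp(-2\sum b_i+2\sum b_i^2)$.

The quantity $U$ is the Hilbert–Schmidt distance from $B$ to the set of contractions. It is thus a Lipschitz function of $g$ with constant $\Lambda$, where $\Lambda^2\le2d/h$. Also $U^2\le\mathrm{Tr}(BB^\dagger)^2$. A $\Lambda$-Lipschitz function of a standard Gaussian vector obeys $\mathbb E\,e^{tU^2}\le\exp(2t\,\mathbb EU^2)$ for $0\le t\Lambda^2\le1/4$ [21]. For small $d/h$, (A.1) now gives
$$p_{h-d}^2\le\exp\big(-d^2/h+C_1d^3/h^2\big)$$
with an absolute constant $C_1$. This is at most $e^{-d^2/2h}$ when $d\le c_0h$, for a small enough $c_0$.

## B Fluctuations of Slater determinants

### B.1 The variance

Let $f=f_j$. With the measure $d\theta/2\pi$, the kernel of $[P_0,f]$ has squared modulus
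$$\kappa(\theta,\theta')=\frac{(f(\theta)-f(\theta'))^2}{4\sin^2\frac{\theta-\theta'}2},\qquad\iint\kappa=2\sigma^2 .$$
The phases $u_I$ commute with $f$. Writing $\Theta_{IJ}=\Theta_I-\Theta_J$, we get
$$\|[\tilde P,f]\|_2^2=\sum_{I,J}(-1)^{I+J}\iint\kappa\;e^{i\Theta_{IJ}(\theta)-i\Theta_{IJ}(\theta')}.$$
The terms with $I=J$ add up to $2(2r+1)\sigma^2$.

The bounds $|f|\le1$, $|f'|\le Cm$ and $|f''|\le Cm^2$ give
$$|\partial_\theta\kappa|\le\frac{Cm^3}{(1+m|\theta-\theta'|)^2},$$
where distance is measured on the circle. This derivative vanishes unless $\theta$ or $\theta'$ lies in the support of $f$, which has length at most $2\pi/m$. Hence $\iint|\partial_\theta\kappa|\le Cm$. One integration by parts in $\theta$, together with (5.1), bounds each term with $I\ne J$ by
$$\iint\Big|\partial_\theta\frac{\kappa}{\Theta_{IJ}'}\Big|\le\frac{Cm}w+2\delta\sigma^2\le C\delta .$$

Next, $\sum_jf_j^2\le1$ implies
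$$\sum_j\|[P-\tilde P,f_j]\|_2^2\le4\|P-\tilde P\|_2^2\le8\delta m .$$
So $\|[P-\tilde P,f_j]\|_2\le\delta^{1/4}$ for all but $8\sqrt\delta\,m$ values of $j$. Since $v_j=\frac12\|[P,f_j]\|_2^2+\sigma^2$, this proves (a).

### B.2 Higher moments and correlations

Let $\Psi$ be a Slater determinant that is a finite combination of Young diagram states. For large $N$, remove the fermions below level $-N$. This leaves an $N$ fermion Slater determinant with projector $P_N$. In terms of the positions $\theta_i$ of these fermions, define
$$X^N(f)=\sum_if(\theta_i)-N\int f\,\frac{d\theta}{2\pi}.$$
We claim that the vector $X^N(f_j)$ converges in distribution to the vector $X_j$.

Suppose first that $f$ is a trigonometric polynomial. A fixed power of $X^N(f)$ changes only levels within a bounded distance of $0$ or of $-N$. For large $N$ the two regions are disjoint. Near $0$ the operator acts as $\phi(f)$. Near $-N$ it acts as the field of a new edge, which is in its vacuum. Each moment is therefore eventually that of $\phi(f)$ plus an independent Gaussian with the vacuum variance. This law has Gaussian tails, so it is determined by its moments.

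For smooth $f$, let $\tilde f$ be the remainder after a Fourier truncation. Then
$$\|[P_N,\tilde f]\|_2\le\|[P,\tilde f]\|_2+\|[P_0,\tilde f]\|_2,$$
so the variance of $X^N(\tilde f)$ is small uniformly in $N$. Its mean, $\mathrm{Tr}(P-P_0)\tilde f$, is small as well. Applying this to linear combinations of the $f_j$ proves the claim, and shows that the variances converge. It is enough to prove (b) and (c) at finite $N$.

The positions $\theta_i$ form a determinantal point process with the Hermitian projection kernel $P_N$. Such processes are negatively associated [22,23]: increasing functions of the configuration that depend on disjoint regions have non-positive covariance. Since the $f_j$ are non-negative with disjoint supports, (c) follows by induction on the number of factors.

For (b), let $\hat X$ be $X^N(f)$ minus its mean, and let $\Gamma=(1-P_N)fP_N$. The variance is $v=\|\Gamma\|_2^2$. Acting on the state, $\hat X^2$ gives three orthogonal pieces, according to the number of particle–hole pairs.

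- With no pairs, the squared norm is $v^2$.
- With one pair, the amplitude is $(1-P_N)f\Gamma-\Gamma fP_N$. It is unchanged if $f$ is replaced by $f-\frac12$, so its squared norm is at most $v$.
- With two pairs, the squared norm is $2v^2-2\mathrm{Tr}(\Gamma^\dagger\Gamma)^2\le2v^2$.

Their sum is the fourth central moment, which proves (b).

### B.3 States in the class

An edge coherent state of [3] is a product of coherent states, one at each corner of $\lambda$. To define it exactly, keep in each factor only the diagrams that fit in a box of side $w/3$. This fixes the occupation of some levels, so the result is a Slater determinant. Its projector is $\tilde P$ with each term replaced by the truncated one. At fixed smooth profiles, $\|P-\tilde P\|_2\to0$ as $w\to\infty$, and (5.1) holds with width $w/2$.

For large deformations, take $y_I=w\,\zeta_I(\theta)+O(1)$. Here the $\zeta_I$ are fixed smooth functions with $\zeta_{I+1}-\zeta_I>1$, and the additive constants make the winding numbers integers. Write $P^I=u_IP_0\bar u_I$. For $I<J$,
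$$\|(1-P^J)P^I\|_2^2=\sum_{k>0}k\,|(\bar u_Ju_I)_k|^2=O(w^{-2}),$$
because two integrations by parts bound the Fourier coefficient by $O((w+k)^{-2})$.

So $P^IP^J=P^{\min(I,J)}+O(1/w)$ in Hilbert–Schmidt norm, and summing with signs gives $\|\tilde P^2-\tilde P\|_2=O(1/w)$. The spectral projector $P$ of $\tilde P$ on $(\frac12,\infty)$ satisfies $\|P-\tilde P\|_2\le2\|\tilde P^2-\tilde P\|_2$. Multiplying all the $u_I$ by a common $e^{in\theta}$ sets its fermion number to that of the vacuum. For large $w$ the resulting state lies in $\mathcal C_r(w,\delta)$.
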